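\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Pn}{\mathbb{P}^{n}}

\begin{document}
\title[Parabolic dimension of generic projections]
{A formula for the parabolic Hausdorff dimension of generic projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the orthogonal projection of a Borel set $A\subset\Rn\times\R$ onto almost every $m$-plane has parabolic Hausdorff dimension $\min\{2\dim_EA,\dim_EA+1,m+1\}$, where $\dim_E$ is the Euclidean Hausdorff dimension. This gives a short proof, without the Fourier transform, of the projection theorems of Harris and Mattila, and it proves their conjecture in all dimensions.
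\end{abstract}
\maketitle

\section{Introduction}

Let $G(N,m)$ be the set of $m$-dimensional linear subspaces of $\R^N$, and let $P_V$ be the orthogonal projection onto $V$. Write $\dim_E$ for Euclidean Hausdorff dimension and $\mathcal L^m$ for $m$-dimensional Lebesgue measure. The model for our results is the classical theorem of Marstrand \cite{Mar54} and Mattila \cite{Mat75}, see also \cite[Chapter 9]{Mat95}:

\begin{thm}\label{Marstrand}
Suppose that $1\leq m<N$ and that $A\subset\R^N$ is a Borel set. For almost all $V\in G(N,m)$ the following hold.
\begin{itemize}
\item[(1)] If $\dim_EA\leq m$, then $\dim_EP_V(A)=\dim_EA$.
\item[(2)] If $\dim_EA>m$, then $\mathcal L^m(P_V(A))>0$.
\end{itemize}
\end{thm}

Harris and Mattila \cite{HM26} studied the same problem in the parabolic space $\Pn=\Rn\times\R$, where the distance is
$$d(p,q)=\|p-q\|,\qquad \|(x,t)\|=\sqrt{|x|^2+|t|}.$$
We write $\dim$ for Hausdorff dimension in this metric. It turns out that the parabolic dimension of a generic projection of $A$ depends only on the Euclidean dimension of $A$:

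\begin{thm}\label{formula}
Suppose that $1\leq m\leq n$ and that $A\subset\Pn$ is a Borel set. For almost all $V\in G(n+1,m)$,
$$\dim P_V(A)=\min\{2\dim_EA,\ \dim_EA+1,\ m+1\}.$$
\end{thm}

The parabolic projection theorem follows in a few lines:

\begin{thm}\label{proj}
Suppose that $1\leq m\leq n$ and that $A\subset\Pn$ is a Borel set. For almost all $V\in G(n+1,m)$ the following hold.
\begin{itemize}
\item[(1)] If $\dim A\leq m+1$, then $\dim P_V(A)\geq\dim A$.
\item[(2)] If $\dim_EA\leq1$, then
$\dim P_V(A)=2\dim_EP_V(A)=2\dim_EA\geq\dim A$.
\item[(3)] If $\dim A>m+1$, then $\mathcal L^m(P_V(A))>0$.
\end{itemize}
\end{thm}

This contains both main results of Harris and Mattila, \cite[Theorems 1.2 and 1.3]{HM26}. They proved (2) and (3), and they proved (1) when $n=2$ or $\dim A\leq2$. For $\dim A\leq 2$ they used a geometric case analysis. For $n=m=2$ and $2<\dim A\leq3$ they used the Fourier transform and several nested dyadic decompositions. They conjectured (1) in general, and Mattila's survey \cite[Section 5]{Mat26} of December 2026 still states it as a conjecture.

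Our proof treats all $n$, $m$ and $A$ at once. A generic plane is described by an orthogonal map $g$ of $\Rn$ and a slope $r>0$. Up to constants, the parabolic norm of the projection of $(x,t)$ is at least
$$\|(y_1,\dots,y_{m-1},t+y_m)\|,\qquad\text{where } y=rg^{-1}x.$$
If the slope is given the weight $r^{n-1}$, then $y$ is uniformly distributed in a ball. The energy estimate therefore reduces to a product of one-dimensional integrals $\int|z|^{-a}\,dz$ with $a<1$. The only result quoted in the proof of Theorem \ref{formula} is the Euclidean Frostman lemma. Theorem \ref{Marstrand} is needed only for Theorem \ref{proj}(3), which we deduce as in \cite{HM26}.

The method of averaging energies is Kaufman's \cite{Ka68}. From \cite{HM26} we take the comparison of dimensions in Section \ref{comparison} and the splitting of a plane into its horizontal part and one further direction. The idea of bounding parabolic energies of projections by a Euclidean energy appears there too, in the proof of (2). What we add is the choice of measure just described, which lets all $m$ coordinates contribute to the estimate. Averaging over dilations together with rotations is familiar from the intersection theorems of Mattila \cite{Mat84} and Kahane \cite{Kah86}, and our distribution of an exponent among the coordinates resembles the use of the singular value function by Falconer \cite{Fa88}.

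For parabolic geometric measure theory we refer to \cite{Mat26}, and for projection theorems in general to \cite{Fa26}. Related questions in the Heisenberg group are treated in \cite{BDFMT13} and \cite{Ha23}; the Fourier analytic argument of \cite{HM26} builds on the latter paper.

\section{Preliminaries}

The integers $1\leq m\leq n$ are fixed from now on. We write $|p|$ for the Euclidean norm, $d(U)$ for the parabolic diameter of $U$, and $H=\Rn\times\{0\}$ for the horizontal hyperplane. The invariant probability measures on $G(n+1,m)$ and on the orthogonal group $O(n)$ are denoted by $\gamma$ and $\theta$. The notation $a\lesssim b$ means $a\leq Cb$ with a constant $C$, and $a\sim b$ means $a\lesssim b\lesssim a$.

Let $\mathcal M(A)$ consist of the non-zero finite Borel measures whose support is a compact subset of $A$, and let $f_\sharp\mu$ be the image of $\mu$ under $f$. For $s>0$ the parabolic and Euclidean energies are
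$$I_s(\mu)=\iint\|p-q\|^{-s}\,d\mu(p)\,d\mu(q),\qquad
I_{E,s}(\mu)=\iint|p-q|^{-s}\,d\mu(p)\,d\mu(q).$$
We use Frostman's lemma in the following form, see \cite[Theorem 2.8]{Mat15}: for a Borel set $A$,
\begin{equation}\label{frostman}
0<s<\dim_EA\ \Longrightarrow\ I_{E,s}(\mu)<\infty\ \text{ for some }\mu\in\mathcal M(A).
\end{equation}
In the parabolic metric we need only the easy converse: for any set $B$,
\begin{equation}\label{energy}
I_s(\nu)<\infty\ \text{ for some }\nu\in\mathcal M(B)\ \Longrightarrow\ \dim B\geq s.
\end{equation}
To see this, choose $M<\infty$ so that the set $F$ of points $p$ in the support of $\nu$ with $\int\|p-q\|^{-s}\,d\nu(q)\leq M$ has positive measure. Each closed set $U$ meeting $F$ satisfies $\nu(U)\leq Md(U)^s$. Hence $\sum_id(U_i)^s\geq\nu(F)/M$ whenever the sets $U_i$ cover $B$.

\section{Comparison of the two dimensions}\label{comparison}

For $\beta\geq0$ put
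$$\varphi(\beta)=\min\{2\beta,\beta+1\}=\beta+\min\{\beta,1\}.$$
The next inequality is from \cite[Section 3]{HM26}. We include its proof.

\begin{lm}\label{comp}
Every set $B\subset\Pn$ satisfies $\dim B\leq\varphi(\dim_EB)$.
\end{lm}

\begin{proof}
A set of Euclidean diameter at most $\delta$, where $0<\delta\leq1$, has parabolic diameter at most $2\delta^{1/2}$. Horizontal slabs of height $\delta^2$ cut it into at most $2/\delta$ pieces of parabolic diameter at most $2\delta$. Applying these two facts to a cover of $B$ with $\sum_i\delta_i^s$ small, we get $\dim B\leq2s$ and $\dim B\leq s+1$ for every $s>\dim_EB$.
\end{proof}

\section{Averaging over general linear subspaces}

Let $e_1,\dots,e_n$ be the standard basis of $\Rn$. For $g\in O(n)$ and $r>0$ let $V(g,r)\in G(n+1,m)$ be the span of the mutually orthogonal vectors
\begin{equation}\label{basis}
(ge_1,0),\ \dots,\ (ge_{m-1},0),\ (rge_m,1).
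\end{equation}
For $R\geq1$ define a probability measure on $O(n)\times(0,R)$ by
$$d\lambda_R(g,r)=nR^{-n}r^{n-1}\,d\theta(g)\,dr.$$
We first check that these measures can be used in place of $\gamma$.

\begin{lm}\label{null}
Let $E\subset G(n+1,m)$ be a Borel set. If $\lambda_R(\{(g,r):V(g,r)\in E\})=0$ for every $R\geq1$, then $\gamma(E)=0$.
\end{lm}

\begin{proof}
By Fubini's theorem, $h(r)=\theta(\{g:V(g,r)\in E\})$ vanishes for Lebesgue almost all $r>0$.

Let $u=(0,1)\in\Pn$. Under $\gamma$, the quantity $|P_Vu|^2$ is distributed like $\omega_1^2+\dots+\omega_m^2$ with $\omega$ uniform on the sphere $S^n$. As $1\leq m\leq n$, this is a beta distribution, so it is absolutely continuous. In particular, almost every $V$ satisfies $V\not\subset H$ and $u\notin V$. Such a plane is spanned by $V\cap H$ and a vector $(a,1)$ orthogonal to $V\cap H$, with $a\neq0$. Thus $V=V(g_0,r(V))$ for some $g_0\in O(n)$, where $r(V)=|a|$. Since $|P_Vu|^2=(1+r(V)^2)^{-1}$, the distribution of $r(V)$ is also absolutely continuous.

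Let $O(n)$ act on $\Pn$ by $g(x,t)=(gx,t)$, so that $gV(g_0,r)=V(gg_0,r)$. The invariance of $\gamma$ and $\theta$ gives
\[
\gamma(E)=\int\theta(\{g:gV\in E\})\,d\gamma(V)=\int h(r(V))\,d\gamma(V)=0.\qedhere
\]
\end{proof}

Now comes the main estimate.

\begin{lm}\label{kernel}
Let $0<\beta\leq m$, $0<\kappa<1$ and $R\geq1$, and put $s=\kappa\varphi(\beta)$. Then for all $p\in\Pn\setminus\{0\}$,
$$\int\|P_{V(g,r)}(p)\|^{-s}\,d\lambda_R(g,r)\lesssim1+|p|^{-\kappa\beta},$$
with a constant independent of $p$.
\end{lm}

\begin{proof}
Write $p=(x,t)$, $V=V(g,r)$, $y=rg^{-1}x$ and $\rho=R|x|$. Then $|y|\leq\rho$ and $y_i=r\langle x,ge_i\rangle$. In the basis \eqref{basis},
$$P_V(p)=\sum_{i<m}\frac{y_i}{r}\,(ge_i,0)+\frac{t+y_m}{1+r^2}\,(rge_m,1).$$
The vectors $ge_i$ are orthonormal and $r<R$, so
\begin{equation}\label{pointwise}
(1+R^2)\,\|P_V(p)\|^2\geq y_1^2+\dots+y_{m-1}^2+|t+y_m|.
\end{equation}

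If $|t|\geq2\rho$, then $|t+y_m|\geq|t|/2\sim|p|$. Since $s\leq2\kappa\beta$, \eqref{pointwise} gives
$$\|P_V(p)\|^{-s}\lesssim|p|^{-s/2}\leq1+|p|^{-\kappa\beta},$$
and there is nothing more to prove.

Suppose that $|t|<2\rho$, so that $\rho\sim|p|$. Because $0\leq\beta-\min\{\beta,1\}\leq m-1$, we can write
$$\kappa\beta=a_1+\dots+a_m\quad\text{with}\quad0\leq a_i\leq\kappa,\quad a_m=\kappa\min\{\beta,1\}.$$
Then $s=a_1+\dots+a_{m-1}+2a_m$, and \eqref{pointwise} gives
$$\|P_V(p)\|^{-s}\lesssim|y_1|^{-a_1}\cdots|y_{m-1}|^{-a_{m-1}}\,|t+y_m|^{-a_m}.$$
Under $\lambda_R$, the vector $g^{-1}x$ is uniform on the sphere of radius $|x|$, and $r$ is independent of it with density proportional to $r^{n-1}$. By polar coordinates, $y$ is uniform in the Euclidean ball $B(0,\rho)\subset\Rn$. Enlarge this ball to the cube $[-\rho,\rho]^n$, on which $|t+y_m|\leq3\rho$. As all $a_i<1$, Fubini's theorem yields
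\[
\int\|P_V(p)\|^{-s}\,d\lambda_R
\lesssim\prod_{i=1}^m\frac1\rho\int_{-3\rho}^{3\rho}|z|^{-a_i}\,dz
\sim\rho^{-\kappa\beta}\sim|p|^{-\kappa\beta}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{formula} and \ref{proj}}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $\beta=\min\{\dim_EA,m\}$. Since $\varphi$ is increasing and $\varphi(m)=m+1$, the claim is that $\dim P_V(A)=\varphi(\beta)$ for almost all $V$. For every $V$ we have $\dim_EP_V(A)\leq\beta$, and so $\dim P_V(A)\leq\varphi(\beta)$ by Lemma \ref{comp}.

For the lower bound we may assume that $\beta>0$. Fix $0<\kappa<1$ and put $s=\kappa\varphi(\beta)$. By \eqref{frostman}, some $\mu\in\mathcal M(A)$ has $I_{E,\kappa\beta}(\mu)<\infty$. For every $R\geq1$, Fubini's theorem and Lemma \ref{kernel} give
\begin{align*}
\int I_s(P_{V(g,r)\sharp}\mu)\,d\lambda_R
&=\iiint\|P_{V(g,r)}(p-q)\|^{-s}\,d\lambda_R\,d\mu(p)\,d\mu(q)\\
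&\lesssim\mu(A)^2+I_{E,\kappa\beta}(\mu)<\infty.
\end{align*}
By Lemma \ref{null}, the Borel set $\{V:I_s(P_{V\sharp}\mu)=\infty\}$ has $\gamma$-measure zero. As $P_{V\sharp}\mu\in\mathcal M(P_V(A))$, \eqref{energy} shows that $\dim P_V(A)\geq\kappa\varphi(\beta)$ for almost all $V$. Now let $\kappa\to1$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
By Theorem \ref{formula} and Lemma \ref{comp}, for almost all $V$,
$$\dim P_V(A)=\min\{\varphi(\dim_EA),m+1\}\geq\min\{\dim A,m+1\}.$$
This proves (1). If $\dim_EA\leq1$, the same two results give
$$\dim A\leq2\dim_EA=\dim P_V(A)\leq2\dim_EP_V(A)\leq2\dim_EA$$
for almost all $V$, which is (2). Finally, if $\dim A>m+1$, then $\dim_EA>m$ by Lemma \ref{comp}, and Theorem \ref{Marstrand}(2) gives (3).
\end{proof}

\begin{rem}
At the end of \cite[Section 5]{HM26}, Harris and Mattila ask whether $\dim P_V(A)\geq C\dim_EP_V(A)$ holds for almost all $V$ with some $C>1$ when $\dim_EA\leq m$, and what the best $C$ is. For $0<\dim_EA\leq m$, Theorems \ref{Marstrand} and \ref{formula} show that
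$$\frac{\dim P_V(A)}{\dim_EP_V(A)}=\min\Big\{2,\ 1+\frac1{\dim_EA}\Big\}$$
for almost all $V$. The best constant valid for all such sets is therefore $C=1+1/m$.
\end{rem}

\begin{thebibliography}{BDFMT13}

\bibitem[BDFMT13]{BDFMT13}
Z.~M. Balogh, E. Durand-Cartagena, K. F\"assler, P. Mattila and J.~T. Tyson,
The effect of projections on dimension in the Heisenberg group,
\emph{Rev. Mat. Iberoam.} \textbf{29} (2013), 381--432.

\bibitem[Fa88]{Fa88}
K.~J. Falconer, The Hausdorff dimension of self-affine fractals,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{103} (1988), 339--350.

\bibitem[Fa26]{Fa26}
K.~J. Falconer, Seventy years of fractal projections, arXiv:2602.22002.

\bibitem[Ha23]{Ha23}
T.~L.~J. Harris, A Euclidean Fourier-analytic approach to vertical projections in the Heisenberg group,
\emph{Bull. Lond. Math. Soc.} \textbf{55} (2023), 961--977.

\bibitem[HM26]{HM26}
T.~L.~J. Harris and P. Mattila, On the parabolic Hausdorff dimension of orthogonal projections,
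arXiv:2606.27191, to appear in \emph{J. Anal. Math.}

\bibitem[Kah86]{Kah86}
J.-P. Kahane, Sur la dimension des intersections, in
\emph{Aspects of Mathematics and its Applications}, North-Holland, 1986, 419--430.

\bibitem[Ka68]{Ka68}
R. Kaufman, On Hausdorff dimension of projections,
\emph{Mathematika} \textbf{15} (1968), 153--155.

\bibitem[Mar54]{Mar54}
J.~M. Marstrand, Some fundamental geometrical properties of plane sets of fractional dimensions,
\emph{Proc. London Math. Soc.} (3) \textbf{4} (1954), 257--302.

\bibitem[Mat75]{Mat75}
P. Mattila, Hausdorff dimension, orthogonal projections and intersections with planes,
\emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{1} (1975), 227--244.

\bibitem[Mat84]{Mat84}
P. Mattila, Hausdorff dimension and capacities of intersections of sets in $n$-space,
\emph{Acta Math.} \textbf{152} (1984), 77--105.

\bibitem[Mat95]{Mat95}
P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces},
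Cambridge University Press, 1995.

\bibitem[Mat15]{Mat15}
P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension},
Cambridge University Press, 2015.

\bibitem[Mat26]{Mat26}
P. Mattila, Parabolic rectifiable and fractal sets, arXiv:2612.14680.

\end{thebibliography}
\end{document}
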